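\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title[Extinction of the contact process by counting subtrees]{The extinction of the contact process on long-range percolation graphs, by counting subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join each pair of integers $x\neq y$ by an edge, independently, with probability $|x-y|^{-s}$.
We give a short proof that the contact process on this graph dies out when the infection rate is small.
This was known for $s>2$, and the argument covers every $s>1$.
We enclose the infection in a reversible Markov chain on the finite subtrees of the graph, and deduce from Cayley's formula that this chain is recurrent.
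\end{abstract}

\maketitle

{\footnotesize Keywords: contact process; long-range percolation; reversible Markov chain; random environment}

\section{Introduction}

\subsection{Model and main results}

This note gives an elementary proof that the contact process on one-dimensional long-range percolation has a subcritical phase.

Fix $s>1$, and put $p(x,y)=|x-y|^{-s}$ for distinct $x,y\in\Z$ and $p(x,x)=0$.
Let $G=(\Z,\mathcal{E})$ be the random graph in which the unoriented edges $\langle x,y\rangle$ are present independently, with probabilities $p(x,y)$.
We write $\E$ for expectation over $G$ and $o$ for the origin.
All nearest-neighbor edges are present, and every vertex has mean degree
\[
D=\sum_{y\in\Z}p(x,y)=2\sum_{k\geq1}k^{-s}<\infty .
\]
So $G$ is connected and almost surely locally finite, although its degrees are unbounded.

In the contact process on $G$ with infection rate $\lambda>0$,
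\begin{itemize}
\item a healthy vertex becomes infected at rate $\lambda$ times its number of infected neighbors;
\item an infected vertex becomes healthy at rate $1$.
\end{itemize}
Let $\zeta_t$ be the infected set at time $t$ when $\zeta_0=\{o\}$, and let $P^G_\lambda$ be the law of the process given $G$.
The critical rate is
\[
\lambda_c(G)=\inf\big\{\lambda>0\colon P^G_\lambda(\zeta_t\neq\varnothing\text{ for all }t\geq0)>0\big\}.
\]

Can \cite{Can} conjectured that $\lambda_c>0$ for $s>2$.
This was proved independently by Jahnel, L\"uchtrath and M\"onch \cite{JLM} and by Gomes, Hil\'ario, de Lima and Mountford \cite[Theorem~1]{GHLM}.
We prove it in the following stronger form.

\begin{theorem}\label{t:main}
For every $s>1$, and in particular for every $s>2$, almost surely
\[
\lambda_c(G)\geq\frac{1}{eD}>0 .
\]
\end{theorem}

The range $1<s\leq2$ is left open in \cite{GHLM}, and positivity in that range is predicted in \cite{JLM}.
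For $s\leq1$ the degrees are infinite and $\lambda_c=0$ (see \cite{GHLM}), so the condition on $s$ is optimal.

\subsection{Graphical representation and definitions}

We use the construction of Harris \cite{Harris}.
Given $G$, take independent Poisson processes on $(0,\infty)$: one of rate $\lambda$ on each edge, whose points are \emph{transmission marks}, and one of rate $1$ at each vertex, whose points are \emph{recovery marks}.
We discard the null event that two marks are simultaneous.

An \emph{infection path} is a right-continuous step function $\gamma\colon[0,t]\to\Z$, with finitely many jumps and $\gamma(0)=o$, such that
\begin{itemize}
\item $\gamma$ jumps from $x$ to $y$ only at the time of a transmission mark on $\langle x,y\rangle$;
\item at no time $u\leq t$ is there a recovery mark at $\gamma(u)$.
\end{itemize}
Then $\zeta_t$ is the set of endpoints $\gamma(t)$ of such paths.

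A \emph{subtree} will always mean a finite subgraph of $G$, not necessarily induced, which is a tree and contains $o$.
Two subtrees with the same vertices but different edges are distinct.
We write $|T|$ for the number of vertices of $T$, and $x\in T$ if $x$ is one of them.
Subtrees are rooted at $o$, and a \emph{leaf} is a vertex without children.
In particular, $o$ is a leaf only of the one-vertex tree $\{o\}$.
Finally, $N_n$ denotes the number of subtrees with $n$ vertices.

\subsection{Related works}

M\'enard and Singh \cite{MS} gave a criterion for extinction on graphs of unbounded degree, based on cumulative merging, which Can \cite{Can} applied to $G$ for $s>102$.
Both proofs for $s>2$ start by splitting $G$ at its cut-points.
In \cite{GHLM} this is followed by moment estimates for the pieces, a renormalization, and the multiscale crossing estimates of \cite{HSST}.
The shorter proof in \cite{JLM}, which covers a large class of stationary graphs, proceeds through a coupling with a random walk in random environment.

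The idea of letting only leaves recover is known when the underlying graph is a tree.
Puha \cite{Puha} studied such a modification of the contact process on homogeneous trees, the \emph{uniform model}, and exploited its reversibility.
This is the closest precedent for our argument.
Deducing extinction from the summability of a reversible measure is classical for nearest-particle systems; see Griffeath and Liggett \cite{GL}.
On Galton--Watson trees, Bhamidi, Nam, Nguyen and Sly \cite{BNNS} forbid the root to recover while it has infected descendants, and obtain a recursion for the extinction time.
Komj\'athy, Seiler and Valesin \cite{KSV} adapt that method to trees of cliques, raising the infection rates to compensate for the extra edges.

In those works the tree structure is supplied by the graph.
The step taken here is to let the transmissions choose the tree, and to keep its edges as part of the state.
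The resulting chain is reversible on any locally finite graph, whatever cycles it has.

\subsection{Summary of the paper}

The proof has two independent parts, which are put together in Section~\ref{s:proof}.
\medskip

\noindent{\bf Counting subtrees:}
A first moment computation shows that $\E[N_n]$ grows at most exponentially (Section~\ref{s:count}).
\medskip

\noindent{\bf Comparison with a reversible chain:}
We run a subtree that gains a leaf at rate $\lambda$ along each outgoing edge and loses each leaf at rate $1$.
It always contains the infection.
The weight $\lambda^{|T|}$ is reversible for this dynamics, and for small $\lambda$ the count above forces the subtree to disappear (Section~\ref{s:chain}).
\medskip

We rely on two textbook results.
One is Cayley's formula: there are $n^{n-2}$ trees with vertex set $\{1,\dots,n\}$.
The other is that an irreducible discrete-time Markov chain on a countable set is recurrent if it has an invariant probability measure \cite[Theorem~1.7.7]{Norris}.

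\section{Control of the environment, subtrees}
\label{s:count}

The law of $G$ enters the proof only through local finiteness and the following standard tree-counting bound.

\begin{lemma}\label{l:count}
For every $n\geq1$ we have $n\,\E[N_n]\leq e^nD^{n-1}$.
\end{lemma}

\begin{proof}
Since $N_1=1$, assume $n\geq2$.
Consider a tree $T$ whose vertices are $n$ integers, one of them $o$.
It is a subtree of $G$ with probability $\prod_{\langle x,y\rangle\in T}p(x,y)$.
There are $(n-1)!$ ways to list its vertices as $x_1=o,x_2,\dots,x_n$.
Each list turns $T$ into a tree $\theta$ on $\{1,\dots,n\}$, and $T$ is determined by the list and $\theta$.
Therefore
\[
(n-1)!\;\E[N_n]\leq\sum_{\theta}\ \sum_{x_2,\dots,x_n\in\Z}\ \prod_{\langle i,j\rangle\in\theta}p(x_i,x_j).
\]
If $i\neq1$ has degree one in $\theta$, then summing over $x_i$ gives a factor $D$ and removes $i$ from $\theta$.
Repeating this, the inner sum equals $D^{n-1}$.
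By Cayley's formula,
\[
n\,\E[N_n]\leq\frac{n\cdot n^{n-2}}{(n-1)!}\,D^{n-1}=\frac{n^n}{n!}\,D^{n-1}\leq e^nD^{n-1}.\qedhere
\]
\end{proof}

\section{The comparison step}
\label{s:chain}

In this section $G$ is a fixed locally finite graph.
Let $\mathcal{S}$ be the countable set consisting of all subtrees and the empty tree $\varnothing$, with $|\varnothing|=0$.
Using the same marks as the contact process, define a right-continuous process $(T_t)$ in $\mathcal{S}$ by $T_0=\{o\}$ and the following rules (see Figure~\ref{f:tree}).
\begin{itemize}
\item[(a)] At a transmission mark on an edge $\langle x,y\rangle$ with $x$ in the current tree and $y$ outside it, add the vertex $y$ and the edge $\langle x,y\rangle$.
\item[(b)] At a recovery mark at a leaf of the current tree, delete that leaf, together with the edge to its parent if it has one.
\end{itemize}
All other marks are ignored.

\begin{figure}[htb]
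\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (-3.5,0)--(5.5,0);
\draw[gray] (-3,0) to[out=50,in=130] (-1,0);
\draw[gray] (1,0) to[out=50,in=130] (4,0);
\draw[red,ultra thick] (-1,0)--(0,0);
\draw[red,ultra thick] (0,0) to[out=50,in=130] (3,0);
\draw[red,ultra thick] (2,0)--(4,0);
\foreach \x in {-3,...,5} {\fill (\x,0) circle (1.5pt); \node[below] at (\x,-0.1) {\small $\x$};}
\foreach \x in {-1,0,2,3,4} {\fill[red] (\x,0) circle (2.6pt);}
\end{tikzpicture}
\caption{A subtree (thick) with leaves $-1$, $2$ and $4$. Recovery marks at $0$ and $3$ are ignored. The vertex $1$ can be attached to $0$, $2$ or $4$, which gives three different states, each reached at rate $\lambda$.}
\label{f:tree}
\end{figure}

In each state only finitely many of the Poisson processes can cause a jump.
Hence the rules define, jump by jump, a continuous-time Markov chain up to a possible explosion time.
If it reaches $\varnothing$ after finitely many jumps, let $\tau$ be the time at which it does so.
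Otherwise let $\tau=\infty$.

\begin{lemma}\label{l:dom}
If $\tau<\infty$, then $\zeta_\tau=\varnothing$.
\end{lemma}

\begin{lemma}\label{l:rec}
If $\sum_{n\geq1}nN_n\lambda^n<\infty$, then $\tau<\infty$ almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:dom}]
Suppose that $\gamma$ is an infection path on $[0,\tau]$.
We claim that $\gamma(u)\in T_u$ for all $u\leq\tau$.
This holds at $u=0$.
The pair $(\gamma(u),T_u)$ changes finitely many times, each time at a single mark, so it suffices to check that every mark preserves the claim.

At a transmission mark the tree loses no vertex.
If $\gamma$ uses the mark to jump from $x$ to $y$, then $x$ is in the tree, so $y$ is either there already or added by (a).
At a recovery mark at $y$, the path stays at a vertex other than $y$, and the tree loses no vertex other than $y$.

This proves the claim, which contradicts $T_\tau=\varnothing$.
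So there is no infection path on $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rec}]
For $T,T'\in\mathcal{S}$, write $T\prec T'$ if $T$ is obtained from $T'$ by deleting a leaf.
Give the chain an extra transition $\varnothing\to\{o\}$ of rate $\lambda$, which has no effect on $\tau$.
Each move in (a) or (b) is triggered by exactly one Poisson process, so the nonzero jump rates are now
\[
q(T,T')=\lambda\quad\text{and}\quad q(T',T)=1,\qquad\text{for }T\prec T'.
\]
Since $|T'|=|T|+1$ for such a pair,
\begin{equation}\label{e:balance}
\lambda^{|T|}q(T,T')=\lambda^{|T'|}=\lambda^{|T'|}q(T',T).
\end{equation}

Let $q(T)=\sum_{T'}q(T,T')\in(0,\infty)$, and consider the jump chain, whose transition probabilities are $q(T,T')/q(T)$.
It is irreducible, because every subtree can be reduced to $\varnothing$ by deleting leaves and every move can be undone.
By \eqref{e:balance}, the measure $m(T)=\lambda^{|T|}q(T)$ is reversible for it, hence invariant.
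As $T'$ has at most $|T'|$ leaves,
\[
\sum_{T\in\mathcal{S}}m(T)
=2\sum_{(T,T')\colon T\prec T'}\lambda^{|T'|}
\leq2\sum_{T'\in\mathcal{S}}|T'|\,\lambda^{|T'|}
=2\sum_{n\geq1}nN_n\lambda^n<\infty .
\]
The jump chain is therefore recurrent, and from $\{o\}$ it almost surely reaches $\varnothing$ in finitely many steps.
Each holding time is almost surely finite, so $\tau<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

For $0<\lambda<1/(eD)$, Lemma~\ref{l:count} gives
\[
\E\Big[\sum_{n\geq1}nN_n\lambda^n\Big]\leq\frac1D\sum_{n\geq1}(eD\lambda)^n<\infty .
\]
Apply this along a sequence of rates increasing to $1/(eD)$.
We find that almost every $G$ is locally finite and satisfies $\sum_n nN_n\lambda^n<\infty$ for all $\lambda<1/(eD)$.
For such $G$ and $\lambda$, Lemmas~\ref{l:dom} and~\ref{l:rec} show that the contact process dies out $P^G_\lambda$-almost surely.
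Hence $\lambda_c(G)\geq1/(eD)$. \qed

\begin{remark}
The geometry of $\Z$ was never used.
Take any countable vertex set, with edges present independently with probabilities $p(x,y)$ such that $D=\sup_x\sum_yp(x,y)<\infty$.
The inner sum in the proof of Lemma~\ref{l:count} is then at most $D^{n-1}$, and nothing else changes.
So the bound $\lambda_c\geq1/(eD)$ also holds for long-range percolation on $\Z^d$, in every dimension and for every summable connection function.
\end{remark}

\end{document}
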